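# A Note on Graph Drawings and the Exotic $\mathsf{Lie}_\infty$-Structure for Lie Bialgebroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** K. Morand showed that the big bracket for Lie bialgebroids has a non-trivial universal deformation as a $\mathsf{Lie}_\infty$-algebra. His proof relies on the cohomology of multi-oriented graph complexes and on obstruction theory. In this note we give a direct proof by linear algebra. The brackets are given by a closed formula with rational coefficients, in which a graph is weighted by its straight-line drawings in three-space with prescribed edge directions. The $\mathsf{Lie}_\infty$-relations hold because a plane sector has two sides. The deformation is non-trivial because its first term takes the value $1/12$ on a cycle made of five graphs. As a complement, we show that in large enough dimension even non-universal isomorphisms cannot remove it.

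## 1 Introduction

Since the work of M. Kontsevich [4], graph complexes have been the standard tool for studying universal deformations of Poisson brackets. The basic example is the Moyal commutator, whose first correction is the $\Theta$-graph. Its analogue for the Schouten bracket is the Kontsevich–Shoikhet $\mathsf{Lie}_\infty$-structure, which is built from oriented graphs [11, 14]. K. Morand [9] found a third member of this family, built from graphs with two orientations. It lives on the deformation complex $\mathcal A^E_{\rm Lie}$ of Lie bialgebroid structures on a vector bundle $E\to\mathscr M$. It is a potential obstruction to a universal solution of P. Xu's quantization problem [15].

We give a new proof of Morand's main result [9, Theorem 1.1], in the following precise form.

**Theorem 1.1 (no-go).** *The big bracket on $\mathcal A^E_{\rm Lie}$ admits a non-trivial universal $\mathsf{Lie}_\infty$-deformation. Namely, the bi-oriented graph complex $\mathsf o_2\mathsf d_0\mathsf{fGC}_3$ contains a Maurer–Cartan element*
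$$\Upsilon=\Upsilon_2+\Upsilon_6+\Upsilon_{10}+\cdots,$$
*where $\Upsilon_{4q+2}$ is a rational combination of connected graphs with $4q+2$ vertices and $6q+1$ edges, such that:*

1. *For every $E$, the operators $\theta_n=\mathsf{Rep}(\Upsilon_n)$ form a $\mathsf{Lie}_\infty$-structure on $\mathcal A^E_{\rm Lie}[2]$, and $\theta_2$ is the big bracket.*
2. *The cocycle $\Upsilon_6$ is not exact, and $\Upsilon$ is not gauge equivalent to $\Upsilon_2$.*

The proof in [9], which is the only one we know of, has three inputs:

- M. Živković's quasi-isomorphisms between multi-oriented graph complexes [16]. They extend a theorem of T. Willwacher [14] and are obtained through a series of spectral sequences. See [6, 8] for later proofs in the case of one orientation.
- The first and second cohomology groups of Kontsevich's graph complex $\mathsf{fcGC}_1$.
- A recursion that prolongs a cocycle to a Maurer–Cartan element.

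We use none of these. We assign to each edge a generic direction in three-space, and to each graph a sign if it can be drawn with these directions. Averaging the signs gives $\Upsilon$ to all orders at once. The Maurer–Cartan equation is a cancellation between two terms (Lemma 3.2), and non-triviality is a short computation by hand (Lemmas 3.4 and 3.5).

Several ideas come from elsewhere. B. Shoikhet [11] and S. Merkulov and T. Willwacher [7] obtain oriented graphs by restricting the support of the propagator in Kontsevich's configuration space integrals. Our weights are a discrete, two-colored version of theirs. Replacing integrals by counts of configurations with prescribed directions, averaged over numberings of the edges, comes from knot theory (D. Thurston [12] and S. Poirier [10]; see also [5]). Lemma 3.1 is a genericity statement of the kind used for parallel drawings [13]. Lemma 3.2 adapts the convolution identity for plane webs of D. Gaiotto, G. Moore and E. Witten [1] (see also [2]). The shape of our cycle is suggested by Živković's replacement of edges with zigzags [16]. No result of these papers is used in the proofs.

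As in the proof given in [9], non-triviality in Theorem 1.1 refers to the graph complex. Our cycle also gives a stronger statement about individual bundles.

**Theorem 1.2.** *If $\dim\mathscr M\ge7$ and $\operatorname{rk}E\ge5$, there is no $\mathsf{Lie}_\infty$-isomorphism, universal or not, between $(\mathcal A^E_{\rm Lie},\theta)$ and $(\mathcal A^E_{\rm Lie},\theta_2)$.*

**Organisation of this paper.** Section 2 recalls the deformation complex. Section 3 constructs $\Upsilon$ and the cycle that detects it. Section 4 lets graphs act on functions and completes the proof of Theorem 1.1. Theorem 1.2 is proved in Appendix A, on which nothing else depends.

**Conventions.** The ground field $\mathbb K$ has characteristic zero. As in [9], the setting is local: we fix a chart of $\mathscr M$ and a trivialisation of $E$ over it. Functions on the chart may be taken smooth if $\mathbb K=\mathbb R$, or polynomial for any $\mathbb K$. Tensor products follow the Koszul sign rule.

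## 2 Graded geometry

Let $\mathcal O$ be the algebra of functions on $T^*[2]E[1]$, with coordinates $x^\mu,\xi^a,\zeta_a,p_\mu$ of degrees $0,1,1,2$. The *big bracket* is
$$\theta_2(f,g)=\{f,g\}=\frac{\partial f}{\partial x^\mu}\frac{\partial g}{\partial p_\mu}-\frac{\partial f}{\partial p_\mu}\frac{\partial g}{\partial x^\mu}+(-1)^{|f|}\left(\frac{\partial f}{\partial \xi^a}\frac{\partial g}{\partial\zeta_a}+\frac{\partial f}{\partial \zeta_a}\frac{\partial g}{\partial\xi^a}\right).\tag{2.1}$$
Let $I=(p,\zeta)$ and $J=(p,\xi)$ be the vanishing ideals of $E[1]$ and $E^*[1]$. The deformation complex of Lie bialgebroids is $\mathcal A=\mathcal A^E_{\rm Lie}:=I\cap J$.

For $S\subseteq\{1,\dots,n\}$, let $\operatorname{sgn}(S)$ be the sign of the permutation that lists $S$ and then its complement $S^c$, each in increasing order. For graded skew-symmetric multilinear maps $\alpha,\beta$ on $\mathcal A$ of even degree, put
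$$(\alpha\circ\beta)(f_1,\dots,f_n)=\sum_S\pm\operatorname{sgn}(S)\,\alpha\big(\beta(f_S),f_{S^c}\big),$$
where $\pm$ is the Koszul sign.

Such maps $\theta_n$, of even arities $n$ and degrees $4-3n$, form a $\mathsf{Lie}_\infty$-structure on $\mathcal A[2]$ exactly when their sum satisfies $\theta\circ\theta=0$. The Chevalley–Eilenberg differential of a map $\varphi$ of arity $n$ is $\delta\varphi=\theta_2\circ\varphi+(-1)^n\varphi\circ\theta_2$.

## 3 Bi-oriented graph complexes

### 3.1 Graphs, cochains and chains

A *graph* $\Gamma$ has vertices $1,\dots,n$ and $k$ directed edges. Each edge is either a *base* edge or a *fibre* edge. Loops and multiple edges are allowed. The *degree* is
$$|\Gamma|=3(n-1)-2k.$$

Each edge carries two arrows. The *black* arrow is its direction. The *red* arrow agrees with the black one on base edges and is opposite to it on fibre edges. A graph is *bi-oriented* if it has no directed cycle in either color. A *source* of a given color is a vertex with no incoming arrow of that color. A bi-oriented graph has a source of each color.

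For a non-empty set $S$ of vertices, $\Gamma_S$ denotes the induced subgraph. The quotient $\Gamma/S$ is obtained by deleting the edges of $\Gamma_S$ and merging $S$ into one vertex, which is placed first. Vertices otherwise keep their order. Note that $|\Gamma|=|\Gamma_S|+|\Gamma/S|$.

**Cochains.** A *cochain* of degree $j$ is a $\mathbb K$-valued function $\gamma$ on graphs of degree $j$ that is skew-symmetric under renumbering of the vertices and vanishes on graphs that are not bi-oriented. Its part with $n$ vertices is denoted $\gamma_n$. Put
$$(\gamma\circ\gamma')(\Gamma)=\sum_S\operatorname{sgn}(S)\,\gamma(\Gamma/S)\,\gamma'(\Gamma_S).\tag{3.1}$$
We identify $\gamma$ with the formal sum $\sum\frac1{k!}\gamma(\Gamma)\,\Gamma$ over graphs with numbered edges. Then $\circ$ is the usual insertion product, and its graded commutator is the Lie bracket of $\mathsf o_2\mathsf d_0\mathsf{fGC}_3$. The differential is $\delta=[\Upsilon_2,\cdot]$. Here $\Upsilon_2$ is $+1$ on the two one-edge graphs $1\to2$, and $-1$ on the two one-edge graphs $2\to1$.

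**Chains.** A *chain* is a linear combination of graphs with a marked vertex, the *root*, where renumbering the vertices multiplies a graph by the sign of the permutation. Cochains ignore the root, which matters only in Appendix A.

Let $e$ be an edge that is not a loop, with head $i(e)$. The graph $\Gamma/e$ is obtained by deleting $e$ and absorbing its head into its tail, the remaining vertices keeping their order. A merged vertex containing the root is the new root. Put
$$\partial\Gamma=\sum_e(-1)^{i(e)-1}\,\Gamma/e .$$
Contractions anticommute, so $\partial^2=0$.

Suppose that $\gamma$ is supported on graphs with five vertices, and that $\Gamma$ has six vertices and no loops, multiple edges or univalent vertices. Then $(\Upsilon_2\circ\gamma)(\Gamma)=0$, and (3.1) gives
$$(\delta\gamma)(\Gamma)=-(\gamma\circ\Upsilon_2)(\Gamma)=\gamma(\partial\Gamma).\tag{3.2}$$

### 3.2 A Maurer–Cartan element

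**Directions.** Let $F=\mathbb Q(t_1,t_2,\dots)(\varepsilon_1,\varepsilon_2,\dots)$. We order this field by making each indeterminate positive and infinitely small with respect to the field generated by the preceding ones. All the $t$'s precede all the $\varepsilon$'s. The sign of a polynomial is thus the sign of its lexicographically dominant coefficient, which has two consequences:

- **(F1)** Signs are unchanged by a strictly increasing substitution of the indices.
- **(F2)** A polynomial whose value at $\varepsilon=0$ is non-zero has the sign of that value.

A *labelling* of a graph consists of a numbering of its edges by $e=1,\dots,k$ and a choice of *heights* $h_e\in\{t_e,-t_e\}$. There are $2^kk!$ labellings. Given one, put
$$v_e=(1,\varepsilon_e,h_e)\ \text{ for a base edge},\qquad v_e=(\varepsilon_e,1,h_e)\ \text{ for a fibre edge}.$$
In subgraphs and quotients, edges keep their vectors.

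**Drawings.** Let $X_n=(F^3)^n/F^3$ be the space of $n$-tuples $z=(z_1,\dots,z_n)$ of points, up to translation. Write $z_e=z_j-z_i$ for an edge $e\colon i\to j$, and consider the linear map
$$L_\Gamma\colon\ X_n\to\bigoplus_eF^3/Fv_e,\qquad z\mapsto(z_e)_e .$$
On its kernel $N_\Gamma$ we have $z_e=\lambda_e(z)v_e$ for certain linear forms $\lambda_e$. A *drawing* of $\Gamma$ is a point of $N_\Gamma$ at which all $\lambda_e$ are positive.

**Lemma 3.1.** *Let $\Gamma$ be a labelled graph with $n\ge2$ vertices that has a drawing. Then:*

- *$\Gamma$ is bi-oriented.*
- *$L_\Gamma$ is surjective, so that $\dim N_\Gamma=|\Gamma|$.*
- *$|\Gamma|\ge1$, and $\Gamma$ is connected if $|\Gamma|\le2$.*

*Proof.* Let $z$ be a drawing. The sum of the first two coordinates increases strictly along black arrows, and their difference increases strictly along red arrows. This proves the first item.

Let $D$ be one of the derivations $\partial/\partial t_e$, $\partial/\partial\varepsilon_e$ of $F$. Apply it to all the equations $z_f=\lambda_fv_f$. We find that $L_\Gamma(Dz)$ equals $\lambda_eDv_e$ in the summand $e$ and vanishes in the other summands. The two vectors $Dv_e$ span $F^3/Fv_e$, and $\lambda_e\ne0$. This proves the second item.

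If $\Gamma$ is connected, then $z\neq0$, so $\dim N_\Gamma\ge1$. Otherwise, translating one component shows that $\dim N_\Gamma\ge3$. ∎

**Signs.** Orient $X_n$ by the coordinates $(z_2-z_1,\dots,z_n-z_1)$. Since $3$ is odd, a permutation of the vertices multiplies this orientation by its sign. Orient $F^3/Fv_e$ by the pairs $(u,u')$ with $\det(v_e,u,u')>0$. These summands are planes, so their order does not affect the orientation of the target of $L_\Gamma$.

If $L_\Gamma$ is surjective, call a basis of $N_\Gamma$ *positive* when, followed by a lift of a positive basis of the target, it gives a positive basis of $X_n$.

If $|\Gamma|=1$ and $\Gamma$ has a drawing, that drawing is a basis of $N_\Gamma$, unique up to a positive factor. Put $s(\Gamma)=1$ if this basis is positive, and $s(\Gamma)=-1$ if it is not. In all other cases put $s(\Gamma)=0$. We define
$$\boxed{\ \Upsilon(\Gamma)=\frac1{2^kk!}\sum_{\text{labellings of }\Gamma}s(\Gamma).\ }\tag{3.3}$$
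By Lemma 3.1, this is a rational cochain of degree $1$ supported on connected graphs. Its part with two vertices is the cochain $\Upsilon_2$ defined above.

**Lemma 3.2.** *Every labelled graph $\Gamma$ of degree $2$ satisfies*
$$\sum_S\operatorname{sgn}(S)\,s(\Gamma/S)\,s(\Gamma_S)=0.$$

*Proof.* Call $S$ *good* if its term is non-zero. For a good $S$, let $u_S$ be a drawing of $\Gamma/S$, regarded as a point of $N_\Gamma$ that is constant on $S$.

We may assume that some good $S$ exists. Since $L_{\Gamma/S}$ is surjective, a drawing of $\Gamma_S$ extends to a point $u'\in N_\Gamma$: extend it arbitrarily, then correct by a point that is constant on $S$. For small $\eta>0$ in $F$, the point $z=u_S+\eta u'$ is a drawing of $\Gamma$.

By Lemma 3.1, $N_\Gamma$ is a plane and $\Gamma$ is connected, so the forms $\lambda_e$ vanish simultaneously only at $0$. Hence
$$C=\{u\in N_\Gamma\mid\lambda_e(u)\ge0\text{ for all }e\}$$
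is a sector bounded by two rays, which lie on opposite sides of the line $Fz$.

*Good sets correspond bijectively to boundary rays.* If $S$ is good, then $\lambda_e(u_S)$ vanishes exactly for the edges of the connected graph $\Gamma_S$. So $u_S$ spans a boundary ray, and this ray determines $S$.

Conversely, let $u$ span a boundary ray. The edges with $\lambda_e(u)=0$ form $\nu\ge1$ connected components, with vertex sets $S_1,\dots,S_\nu$. Since $u$ is constant on each $S_i$, these components are the induced subgraphs $\Gamma_{S_i}$. Each has a drawing, the restriction of $z$. The graph $\Gamma'$ obtained by collapsing each of them has the drawing $u$, and it has at least two vertices because $u\ne0$. Lemma 3.1 gives
$$2=|\Gamma'|+\sum_i|\Gamma_{S_i}|\ge1+\nu .$$
Thus $\nu=1$, both degrees are $1$, and $S_1$ is good.

*The two terms cancel.* Let $S$ be good. If $S=\{1,\dots,i\}$, the coordinates of $X_n$ are those for $\Gamma_S$ followed by those for $\Gamma/S$. For general $S$, this description holds after a renumbering of sign $\operatorname{sgn}(S)$. In these coordinates $L_\Gamma$ is block triangular, with diagonal blocks $L_{\Gamma_S}$ and $L_{\Gamma/S}$, whose targets have even dimension.

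Since $z$ restricts to a drawing of $\Gamma_S$, the basis $(z,u_S)$ of $N_\Gamma$ therefore has sign $\operatorname{sgn}(S)\,s(\Gamma_S)\,s(\Gamma/S)$. The two boundary rays give bases of opposite signs. ∎

**Proposition 3.3.** *We have $\Upsilon\circ\Upsilon=0$. Moreover, $\Upsilon$ is supported on graphs with $n=4q+2$ and $k=6q+1$, for $q\geq0$.*

*Proof.* The number $s$ is determined by the signs of finitely many polynomials in the $t_e$ and $\varepsilon_e$. By (F1), it does not change when the edges of $\Gamma_S$, or of $\Gamma/S$, are renumbered $1,2,\dots$ in increasing order. After this renumbering, every pair of labellings of $\Gamma_S$ and $\Gamma/S$ comes from the same number of labellings of $\Gamma$. Averaging Lemma 3.2 over labellings therefore gives $\Upsilon\circ\Upsilon=0$.

Degree $1$ means $2k=3n-4$, so $n$ is even. The reflection in the third coordinate turns drawings for the heights $h_e$ into drawings for the heights $-h_e$. It multiplies the orientation of $X_n$ by $(-1)^{n-1}$ and reverses that of each of the $k$ planes. Hence it multiplies $s$ by $(-1)^{n-1+k}$. If $4$ divides $n$, this factor is $-1$, and the terms of (3.3) cancel in pairs. ∎

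### 3.3 A cycle detecting $\Upsilon_6$

We describe a path by a word in four letters. The arrows in the table are relative to the direction in which the path is read.

| letter | kind of edge | black arrow | red arrow |
|:-:|:-:|:-:|:-:|
| $\mathsf a$ | base | forward | forward |
| $\mathsf b$ | fibre | forward | backward |
| $\mathsf c$ | base | backward | backward |
| $\mathsf d$ | fibre | backward | forward |

Given three words, join vertex $1$, the root, to vertex $2$ by the three corresponding paths. Number the inner vertices in reading order, path after path. Multiply the resulting graph by $-1$ for each letter $\mathsf c$ or $\mathsf d$. This defines a chain $\langle w_1,w_2,w_3\rangle$, which we extend trilinearly. It is graded symmetric if a word of $l+1$ letters is given degree $l$. Put
$$Q=\mathsf{abc}-\mathsf{adc},\qquad Z=\langle\mathsf a,Q,Q\rangle-2\langle\mathsf{ab},\mathsf{ad},Q\rangle .$$
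The chain $Z$ is a combination of five graphs, each with six vertices and seven edges.

**Lemma 3.4.** *We have $\partial Z=B+R$, where*
$$\begin{aligned}B&=2\langle\mathsf d,\mathsf{ab},Q\rangle-2\langle\mathsf a,\mathsf{dc},Q\rangle+2\langle\mathsf{ab},\mathsf{ad},\mathsf{dc}\rangle,\\ R&=-2\langle\mathsf b,\mathsf{ad},Q\rangle+2\langle\mathsf a,\mathsf{bc},Q\rangle-2\langle\mathsf{ab},\mathsf{ad},\mathsf{bc}\rangle.\end{aligned}$$
*In the graphs of $Z$, $B$ and $R$, only the root can be a source. The graphs of $B$ have no black source, and those of $R$ have no red source.*

*Proof.* Reversing an edge changes the sign of its contraction. The factors $-1$ attached to $\mathsf c$ and $\mathsf d$ therefore let us compute signs as if all edges pointed forward. So $\partial$ acts on triples by the graded Leibniz rule, and on words with $l\ge1$ by
$$\partial(\tau_0\cdots\tau_l)=\sum_i(-1)^i\,\tau_0\cdots\widehat{\tau_i}\cdots\tau_l .$$
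In particular, $\partial Q=\mathsf{ab}-\mathsf{ad}+\mathsf{bc}-\mathsf{dc}$.

The only contraction not covered by this rule is that of the one-letter path in $\langle\mathsf a,Q,Q\rangle$. It closes the other two paths into triangles. The triangles $\mathsf{abc}$ and $\mathsf{adc}$ differ by the exchange of their two inner vertices and by the factor $-1$ attached to $\mathsf d$. They are therefore equal, and this contraction contributes zero.

Triples with a repeated two-letter word vanish by graded symmetry. Hence
$$\begin{aligned}\partial\langle\mathsf a,Q,Q\rangle&=2\langle\mathsf a,\ \mathsf{ab}-\mathsf{ad}+\mathsf{bc}-\mathsf{dc},\ Q\rangle,\\ \partial\langle\mathsf{ab},\mathsf{ad},Q\rangle&=\langle\mathsf b-\mathsf a,\mathsf{ad},Q\rangle-\langle\mathsf d-\mathsf a,\mathsf{ab},Q\rangle+\langle\mathsf{ab},\mathsf{ad},\mathsf{bc}-\mathsf{dc}\rangle ,\end{aligned}$$
which gives $\partial Z=B+R$.

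Now fix a color. In no word occurring in $Z$, $B$ or $R$ is a backward arrow followed by a forward one, so no inner vertex is a source. In every triple some word ends with a forward arrow, so vertex $2$ is not a source. Finally, every triple of $B$ has a word starting with $\mathsf d$, which gives the root an incoming black arrow. Every triple of $R$ has a word starting with $\mathsf b$, which gives the root an incoming red arrow. ∎

**Lemma 3.5.** $\Upsilon(Z)=\frac1{12}$.

*Proof.* Turning an edge around while replacing $v_e$ by $-v_e$ preserves drawings and reverses the orientation of $F^3/Fv_e$. So we may drop the factors $-1$ and treat $\mathsf c$ and $\mathsf d$ as forward edges with vectors $-v_e$.

*The graphs of $\langle\mathsf{ab},\mathsf{ad},Q\rangle$ have no drawing.* In a drawing, the first two paths would give a linear relation between two base vectors and two fibre vectors in which both fibre vectors have positive coefficients. At $\varepsilon=0$, any three of these four vectors are independent. The second coordinate then shows that, in their unique relation, the two fibre vectors have opposite coefficients. The coefficients are $3\times3$ minors, so by (F2) their signs are also opposite over $F$.

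*The graphs of $\langle\mathsf a,Q,Q\rangle$.* We use the same labelling for the four terms of the expansion. Let $u$ be the vector of the one-letter path, and put $z_1=0$. Then $L_\Gamma$ is block triangular. Its diagonal blocks are the projection $F^3\to F^3/Fu$ and, for each long path with vectors $u_0,u_1,u_2$, the map
$$F^3\oplus F^3\to\bigoplus_{i=0}^2F^3/Fu_i,\qquad(y,y')\mapsto(y,\ y'-y,\ -y').$$
The $u_i$ form a basis, by (3.4) below, so this map is invertible.

An element $g\in GL_3(F)$ multiplies the orientation of the source by $(\operatorname{sgn}\det g)^2$ and that of the target by $(\operatorname{sgn}\det g)^3$. The sign of the map is therefore $\kappa\operatorname{sgn}\det(u_0,u_1,u_2)$ for a constant $\kappa=\pm1$. Since $\kappa^2=1$, the number $s(\Gamma)$ is the product over the two long paths of
$$\chi=\begin{cases}\operatorname{sgn}\det(u_0,u_1,u_2)&\text{if }u=\lambda_0u_0+\lambda_1u_1+\lambda_2u_2\text{ with all }\lambda_i>0,\\0&\text{otherwise.}\end{cases}$$

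Passing from $\mathsf{abc}$ to $\mathsf{adc}$ changes the signs of $u_1$, of $\lambda_1$ and of the determinant. Also $\lambda_1\ne0$, because the vectors of three distinct base edges are independent over $F$. Hence $\chi(Q):=\chi(\mathsf{abc})-\chi(\mathsf{adc})$ is the sign of the determinant for $\mathsf{abc}$ if $\lambda_0,\lambda_2>0$, and it is zero otherwise.

At $\varepsilon=0$, the vectors for $\mathsf{abc}$ are
$$u=(1,0,h),\qquad u_0=(1,0,h_0),\qquad u_1=(0,1,h_1),\qquad u_2=-(1,0,h_2),$$
where heights are now indexed by position along the path. This gives
$$\det(u_0,u_1,u_2)=h_0-h_2,\qquad\lambda_2=\frac{h-h_0}{h_0-h_2},\qquad\lambda_0=1+\lambda_2 .\tag{3.4}$$
None of these values is zero, so (F2) yields
$$\chi(Q)=\tfrac12\big(\operatorname{sgn}(h-h_0)+\operatorname{sgn}(h_0-h_2)\big).$$
Writing primes for the second long path, we conclude that $\Upsilon(Z)$ is the average of
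$$\tfrac14\big(\operatorname{sgn}(h-h_0)+\operatorname{sgn}(h_0-h_2)\big)\big(\operatorname{sgn}(h-h_0')+\operatorname{sgn}(h_0'-h_2')\big).$$

All orderings of the five heights occur equally often. Three of the four products are odd under $h_0\leftrightarrow h_2$ or under $h_0'\leftrightarrow h_2'$, so they average to zero. The remaining product, $\operatorname{sgn}(h-h_0)\operatorname{sgn}(h-h_0')$, equals $-1$ exactly when $h$ lies between $h_0$ and $h_0'$. This happens in one third of the cases. Thus $\Upsilon(Z)=\frac14\big(\frac23-\frac13\big)=\frac1{12}$. ∎

## 4 Universal models

We recall the action of graphs introduced in [9] and include its short verification. To an edge $e\colon i\to j$, associate the following even operator on $\mathcal O^{\otimes n}$:
$$\Delta_e=\frac{\partial}{\partial x^\mu_{(i)}}\frac{\partial}{\partial p_\mu^{(j)}}\ \text{ for a base edge},\qquad\Delta_e=\frac{\partial}{\partial\xi^a_{(i)}}\frac{\partial}{\partial\zeta_a^{(j)}}\ \text{ for a fibre edge}.$$
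Here $(i)$ and $(j)$ indicate the tensor factor. Let $D_\Gamma\colon\mathcal O^{\otimes n}\to\mathcal O$ be $\prod_e\Delta_e$ followed by multiplication. It has degree $-2k$. For a cochain $\gamma$, put
$$\mathsf{Rep}(\gamma)=\sum_\Gamma\frac{\gamma(\Gamma)}{k!}\,D_\Gamma,$$
where the sum runs over graphs with numbered edges. In each arity this is a finite sum and a graded skew-symmetric map.

**Lemma 4.1.** *The operators $\mathsf{Rep}(\gamma)$ preserve $\mathcal A$. Moreover, $\mathsf{Rep}(\gamma\circ\gamma')=\mathsf{Rep}(\gamma)\circ\mathsf{Rep}(\gamma')$, and $\mathsf{Rep}(\Upsilon_2)$ is the big bracket.*

*Proof.* The argument placed at a black source is differentiated only in $x$ and $\xi$, so it stays in the ideal $I$. The argument placed at a red source is differentiated only in $x$ and $\zeta$, so it stays in the ideal $J$. Hence $D_\Gamma(\mathcal A^{\otimes n})\subseteq I\cap J$ for every bi-oriented $\Gamma$.

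By the Leibniz rule, inserting $D_{G'}(f_S)$ into the first slot of $D_G$ gives the sum of the operators $D_\Gamma$ over all ways of reattaching to $S$ the edges at the first vertex of $G$. For loopless $G$, these are the graphs with $\Gamma_S=G'$ and $\Gamma/S=G$. If $G$ and $G'$ have $k$ and $k'$ edges, their numberings can be shuffled in $(k+k')!/(k!\,k'!)$ ways, which accounts for the factorials. This proves the product formula.

The four terms of $\mathsf{Rep}(\Upsilon_2)$ are the four terms of (2.1). ∎

*Proof of Theorem 1.1.* Define $\Upsilon$ by (3.3). By Proposition 3.3, it is a Maurer–Cartan element of the stated form. In particular, $\delta\Upsilon_6=0$. By Lemma 4.1, the maps $\theta_n=\mathsf{Rep}(\Upsilon_n)$ preserve $\mathcal A$, start with the big bracket and satisfy $\theta\circ\theta=0$. Their degrees are $-2k=4-3n$. This proves the first item.

Suppose that $\Upsilon_6=\delta\gamma$, where we may take $\gamma=\gamma_5$. The graphs of $B$ and $R$ are not bi-oriented, since they lack a source of one color. Equation (3.2) and Lemmas 3.4 and 3.5 then give
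$$\tfrac1{12}=\Upsilon_6(Z)=\gamma(\partial Z)=\gamma(B+R)=0,$$
a contradiction.

Finally, suppose that $\Upsilon=e^{\operatorname{ad}\gamma}\Upsilon_2$ for some $\gamma=\gamma_3+\gamma_5+\cdots$ of degree $0$. The part with four vertices gives $\delta\gamma_3=0$. The part with six vertices then gives $\Upsilon_6=-\delta\gamma_5$, which we have just excluded. ∎

**Remark 4.2.** By the cohomology computations quoted in [9], the first cohomology of the connected bi-oriented complex is one-dimensional. So $[\Upsilon_6]$ is a non-zero multiple of the class $[\Theta_3]$ considered there. This identification is not used in our proofs.

## A Non-triviality on a fixed bundle

We turn $Z$ into a Chevalley–Eilenberg cycle of $\mathcal A$, using Kontsevich's passage from graphs to Lie algebra chains [3]. Assume that $\dim\mathscr M\ge7$ and $\operatorname{rk}E\ge5$, and centre the chart at $x=0$.

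**Proposition A.1.** *There is no graded skew-symmetric map $\varphi\colon\mathcal A^{\otimes5}\to\mathcal A$ with $\theta_6=\delta\varphi$.*

*Proof.* We construct a linear form $\Phi$ that vanishes on coboundaries but not on $\theta_6$. It suffices to consider $\varphi$ of degree $-12$.

*Tensors from graphs.* Put $Y=\partial B=-\partial R$. Contraction preserves the absence of sources of a given color, so the graphs of $Y$ have no source of either color. Every graph $\Gamma$ in $Z$, $B$, $R$ or $Y$ has at most five base edges, at most three fibre edges, and all valences at least $2$.

Assign distinct indices $\mu\le5$ to the base edges of $\Gamma$, and distinct indices $a\le3$ to its fibre edges. In $\mathcal O^{\otimes n}$, take the product of the elements $x^\mu_{(i)}p^{(j)}_\mu$ for base edges $i\to j$ and $\zeta_a^{(j)}\xi^a_{(i)}$ for fibre edges $i\to j$, with no summation. Let $T(\Gamma)$ be the average of this product over all assignments. Since the indices are distinct,
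$$\Delta_e\,T(\Gamma)=\sum_{f}T(\Gamma\setminus f),\tag{A.1}$$
where $f$ runs over the edges of $\Gamma$ with the same tail, head and kind as $e$.

Let $T_y(\Gamma)$ be $T(\Gamma)$ multiplied on the left by a variable $y$ placed at the root. An incoming black arrow puts the factor at a vertex in $I$, and an incoming red arrow puts it in $J$. By Lemma 3.4, all tensor factors of
$$T_{p_6}(Z),\qquad T_{\xi^4}(B),\qquad T_{\zeta_5}(R),\qquad T_{x^7}(Y)$$
therefore lie in $\mathcal A$.

*The linear form.* The element $H=p_7(\xi^4+\zeta_5)+p_6(\zeta_4-\xi^5)$ of $\mathcal A$ Poisson-commutes with the variables occurring in $T(\Gamma)$, and
$$\{H,H\}=0,\qquad\{H,x^7\}=-\xi^4-\zeta_5,\qquad\{H,\xi^4\}=-p_6,\qquad\{H,\zeta_5\}=p_6 .$$
Let $\ell(g)$ be the value of $\partial g/\partial p_6$ at the origin. For a graded skew-symmetric map $\psi$ on $\mathcal A$, put
$$\psi^j_y(\Gamma)=\ell\,\psi\big(H^{\otimes j}\otimes T_y(\Gamma)\big).$$
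For $\psi$ of arity $6$, define
$$\Phi(\psi)=\psi^0_{p_6}(Z)-\psi^1_{\xi^4}(B)+\psi^1_{\zeta_5}(R)+\tfrac12\psi^2_{x^7}(Y).$$

*$\Phi$ vanishes on coboundaries.* The linear part at the origin of any $g\in\mathcal A$ is a combination of the $p_\mu$. No argument $f$ occurring in $\Phi$ has a linear term or a quadratic term $x^\mu p_6$. Hence $\ell\{f,g\}=0$, and the term $\theta_2\circ\varphi$ of $\delta\varphi$ does not contribute.

In the term $-\varphi\circ\theta_2$, brackets between two vertices contract edges, by (A.1), with the same signs as in (3.2). The only other non-zero brackets are between a copy of $H$ and the root. Moving the bracket past the remaining copies of $H$ gives
$$(\delta\varphi)^j_y(\Gamma)=(-1)^j\Big(\varphi^j_y(\partial\Gamma)+j\,\varphi^{j-1}_{\{H,y\}}(\Gamma)\Big).$$
Since $\partial Y=0$, the four terms of $\Phi(\delta\varphi)$ are
$$\varphi^0_{p_6}(B+R),\qquad\varphi^1_{\xi^4}(Y)-\varphi^0_{p_6}(B),\qquad\varphi^1_{\zeta_5}(Y)-\varphi^0_{p_6}(R),\qquad-\varphi^1_{\xi^4}(Y)-\varphi^1_{\zeta_5}(Y).$$
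Their sum is zero.

*$\Phi(\theta_6)\neq0$.* By (A.1), we have $(\theta_6)^0_{p_6}(Z)=\Upsilon(Z)=\frac1{12}$.

Suppose that a graph $G$ contributes to one of the other three terms. An edge of $G$ between a copy of $H$ and a factor of $T_y(\Gamma)$ must differentiate $y$, so there is at most one such edge. Starting from $z=0$, move the vertices carrying $H$ by the vector of that edge, or by any non-zero vector if there is no such edge. This gives a non-zero point of $N_G$ at which at least six of the $\lambda_e$ vanish. Thus $N_G$ is not spanned by a drawing, and $\Upsilon(G)=0$.

Hence $\Phi(\theta_6)=\frac1{12}$. ∎

*Proof of Theorem 1.2.* We use the standard reduction to the first non-zero higher bracket. Let $U\colon(\mathcal A,\theta)\to(\mathcal A,\theta_2)$ be a $\mathsf{Lie}_\infty$-isomorphism. Its linear part is an automorphism of the big bracket, so we may assume $U_1=\mathrm{id}$.

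Let $j\geq2$, and suppose that $U_i=0$ for $1<i<j$. The morphism equation in arity $j+1$ reads $\theta_{j+1}=\pm\delta U_j$. If $j\le4$, the left side vanishes, so $U_j$ is a cocycle. The coderivation defined by $-U_j$ then exponentiates to a $\mathsf{Lie}_\infty$-automorphism of $(\mathcal A,\theta_2)$. Composing $U$ with this automorphism removes $U_j$.

After doing this for $j=2,3,4$, we obtain $\theta_6=\pm\delta U_5$, which contradicts Proposition A.1. ∎
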